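\documentclass[reqno,11pt]{article}
\usepackage{amssymb,amsfonts,amsthm,amsmath}
\usepackage[hmargin=1in,vmargin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{Maximum estimates without iteration for Forchheimer flows\\ in heterogeneous porous media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the maximum estimates of Celik and Hoang for generalized Forchheimer flows in heterogeneous porous media. The pressure and its time derivative are both viewed as solutions of linear equations of one type. For that type we obtain an $L^\infty$-bound from one weight in time and one ordinary differential inequality, in place of two De Giorgi iterations. The theorem on the pressure is recovered in full, with smaller exponents. The theorem on the time derivative is recovered with the same exponents, after a missing porosity factor is restored in one norm of the data. An example shows that the statement is false without this factor.
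\end{abstract}

\section{Introduction}\label{intro}

Fast flows through porous media do not obey Darcy's linear law, and are usually described by Forchheimer's equations and their generalizations, see \cite{ABHI}. For slightly compressible fluids in homogeneous media, maximum estimates were obtained in \cite{HKP,HK}. Celik and Hoang treated heterogeneous media, proving weighted energy estimates in \cite{CH1} and maximum estimates in \cite{CH2}. The latter rest on De Giorgi's iteration, while later work on related models \cite{CHK1,CHK2} uses Moser's. The purpose of this paper is to prove the main results of \cite{CH2}, Theorems 4.2 and 5.2 there, with no iteration. (All references to \cite{CH1,CH2} are to the arXiv versions.) We begin with the model.

The medium occupies a bounded domain $U\subset\mathbb R^n$, $n\ge2$, whose boundary $\Gamma$ is of class $C^1$, and has porosity $\phi(x)>0$. The velocity $v$ and the pressure $p$ are related by $g(x,|v|)v=-\nabla p$, where
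\[
g(x,s)=\sum_{j=0}^N a_j(x)s^{\alpha_j},\qquad N\ge1,\quad 0=\alpha_0<\alpha_1<\dots<\alpha_N,
\]
with all $a_j\ge0$ and $a_0,a_N>0$. For $\xi\ge0$, let $s=s(x,\xi)\ge0$ solve $sg(x,s)=\xi$, and put $K(x,\xi)=1/g(x,s)$. Then $v=-K(x,|\nabla p|)\nabla p$, and conservation of mass for a slightly compressible fluid leads, as in \cite{CH1}, to the problem
\begin{equation}\label{ibvp}
\begin{cases}
\phi\, p_t=\nabla\cdot(K(x,|\nabla p|)\nabla p)&\text{in }U\times(0,\infty),\\
p=\psi&\text{on }\Gamma\times(0,\infty),\\
p(\cdot,0)=p_0&\text{in }U.
\end{cases}
\end{equation}

Our proof has two ingredients. First, $p$ and $p_t$ each solve a \emph{linear} equation whose diffusion matrix is comparable to $K(x,|\nabla p|)$. A Sobolev inequality with this weight is used in \cite{CH2} for $p_t$, and requires the gradient energy to be bounded in time. We note a variant that only requires the energy to be integrable in time. With it, a single linear estimate covers $p$ as well.

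Second, we multiply a solution $u$ of the linear equation by $t^{\gamma/2}$. This removes the initial data and creates a zero-order coefficient of size $1/t$. That coefficient is not integrable, but it matters only where $t^{\gamma/2}u>1$, and there
\[
1/t\le |u|^{2/\gamma}\in L^\gamma
\]
as soon as $u\in L^2$. No shrinking time intervals are then needed, and the bound follows by integrating a differential inequality in the truncation level. Thus the sequences of levels and cut-off functions, the two nonlinear recurrences and the convergence lemma of \cite{CH2} all disappear.

The differential inequality in the level is a classical device for elliptic equations, see \cite{HS} and \cite[Chapter 2, Lemma 5.1]{LU}. Tilli \cite{Tilli} used differential inequalities to replace iteration in the local elliptic theory. Powers of $t$ as weights, and the absorption of source terms into a zero-order coefficient (cf.\ \cite{AS}), are also standard.

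Section \ref{aux} collects the properties of $K$ and the Sobolev inequality. Section \ref{review} reviews the energy estimates of \cite{CH1}. These are quoted in \cite{CH2}; we include their proofs so that nothing has to be taken from either paper. Section \ref{psec} contains the linear estimate, Proposition \ref{linear}, and the result for $p$, Theorem \ref{mainp}. Section \ref{ptsec} contains the result for $p_t$, Theorem \ref{mainpt}, and Example \ref{counter}, which shows why the statement in \cite{CH2} has to be corrected.

\section{Auxiliaries}\label{aux}

We write $L^m_\phi$ for the Lebesgue space with measure $\phi\,dx$ on $U$, or with measure $d\mu=\phi\,dxdt$ on a space-time set. The norm of $L^2_\phi(U)$ is denoted by $\|\cdot\|$, and $m'$ is the exponent conjugate to $m$. Set
\[
a=\frac{\alpha_N}{\alpha_N+1},\qquad q=2-a\in(1,2),\qquad W_1(x)=\frac{a_N(x)^a}{2N\max_j a_j(x)}.
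\]
The standing hypothesis is that of \cite{CH2}.

\medskip
\textbf{(H)} $\phi\in L^1(U)$, and there are $r>2$ and $c_1,c_2>0$ such that functions $w$ vanishing on $\Gamma$ satisfy
\[
\|w\|\le c_1\Big(\int_UW_1|\nabla w|^qdx\Big)^{1/q},\qquad
\|w\|_{L^r_\phi(U)}\le c_2\Big(\int_UW_1|\nabla w|^qdx\Big)^{1/q}.
\]

As in \cite{CH1,CH2}, the estimates are a priori: the solution and the data are taken regular enough to differentiate \eqref{ibvp} in time and to justify the energy identities, including those for truncations. The letters $C$ and $c$ denote positive constants depending only on $a,r,c_1,c_2$ and on the exponent $\gamma$, $r_1$ or $r_2$ of the statement at hand.

The first lemma is essentially contained in \cite{ABHI,CH1,CH2}. Let $H(x,\xi)=\int_0^{\xi^2}K(x,\sqrt\tau)\,d\tau$.

\begin{lemma}\label{Klem}
Let $\omega\in\mathbb R^n$, $\xi=|\omega|$ and $K=K(x,\xi)$.
\begin{enumerate}
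\item[\rm(i)] $K\le 1/a_0$ and $K\xi^2\le H(x,\xi)\le 2K\xi^2$.
\item[\rm(ii)] The Jacobian matrix of $\omega\mapsto K(x,|\omega|)\omega$ is symmetric, with eigenvalues in $[(1-a)K,K]$.
\item[\rm(iii)] $W_1^{2/a}K^{-q/a}\le a_N+K\xi^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) As $\xi$ increases, $K$ decreases from $1/a_0$ and $K\xi=s$ increases. Use these two facts in $H(x,\xi)=2\int_0^\xi K(x,\tau)\tau\,d\tau$.

(ii) The map is radial. Its eigenvalues are $K=1/g$ in the directions orthogonal to $\omega$, and $\partial s/\partial\xi=1/(g+s\partial_sg)$ along $\omega$. Now $0\le s\partial_sg\le\alpha_Ng$ and $1/(1+\alpha_N)=1-a$. At $\omega=0$ the matrix is $K$ times the identity.

(iii) Let $\sigma=\max\{1,s\}$. Since $N+1\le2N$, we have $W_1g\le a_N^a\sigma^{\alpha_N}$. Also $W_1\le a_N^{a-1}$ and $\alpha_Nq/a=\alpha_N+2$. Hence
\[
W_1^{2/a}K^{-q/a}=W_1(W_1g)^{q/a}\le a_N\sigma^{\alpha_N+2}\le a_N+s^2g=a_N+K\xi^2.\qedhere
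\]
\end{proof}

From now on a solution $p$ is fixed, and $K$ stands for the function $K(x,|\nabla p(x,t)|)$. Define
\[
S(t)=\int_U(a_N+K|\nabla p|^2)\,dx,\qquad D[w](t)=\int_UK|\nabla w|^2dx.
\]
H\"older's inequality with exponents $2/a$ and $2/q$, and Lemma \ref{Klem}(iii), give
\begin{equation}\label{WK}
\int_UW_1|\nabla w|^qdx\le S^{a/2}D[w]^{q/2}.
\end{equation}

Let $r_0=2+q(1-2/r)$. The second case of the next lemma corresponds to \cite[Corollary 2.4]{CH2}.

\begin{lemma}\label{Sob}
Let $I$ be a bounded time interval, and let $(\rho,\Lambda)$ be either of the pairs
\begin{equation}\label{pairs}
\rho=r_0,\quad\Lambda=\Big(\int_IS\,dt\Big)^{a/r_0}
\qquad\text{or}\qquad
\rho=\frac4{r'},\quad\Lambda=\Big(\sup_IS\Big)^{ar'/(2q)}.
\end{equation}
If $w(x,t)$ vanishes on $\Gamma\times I$, then
\begin{equation}\label{PS}
\|w\|_{L^\rho_\phi(U\times I)}^2\le C\Lambda\Big(\sup_I\|w\|^2+\int_ID[w]\,dt\Big).
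\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal E$ be the expression in parentheses in \eqref{PS}. We have $\rho=2+\ell(1-2/r)$, with $\ell=q$ in the first case and $\ell=2$ in the second. By H\"older's inequality in $x$, (H) and \eqref{WK},
\[
\int_{U\times I}|w|^\rho d\mu\le\int_I\|w\|^{\rho-\ell}\|w\|_{L^r_\phi(U)}^\ell dt
\le c_2^\ell\,\mathcal E^{(\rho-\ell)/2}\int_IS^{a\ell/(2q)}D[w]^{\ell/2}dt.
\]
The last integral is at most $\Lambda^{\rho/2}\mathcal E^{\ell/2}$. This is immediate for $\ell=2$, and is H\"older's inequality in $t$ for $\ell=q$.
\end{proof}

\section{Review of the energy estimates}\label{review}

Let $\Psi$ be any extension of $\psi$ to $\bar U\times[0,\infty)$, and let $\bar p=p-\Psi$. With $B_*=\max\{1,\int_Ua_Ndx\}$, the data are measured by
\[
G(t)=B_*+\int_U\Big(\frac{|\nabla\Psi|^2}{a_0}+W_1|\nabla\Psi|^q\Big)dx+\|\Psi_t\|^{q'},\qquad
G_1(t)=\int_U\frac{|\nabla\Psi_t|^2}{a_0}\,dx,
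\]
where $q'=(2-a)/(1-a)>2$. Let $\mathcal M$ be a continuous increasing majorant of $G$, and put
\[
\mathcal A=\limsup_{t\to\infty}G(t),\qquad\mathcal B=\limsup_{t\to\infty}[G'(t)]^-.
\]
As in \cite{CH1}, $G$ is continuous, and is $C^1$ whenever $\mathcal B$ is used. Note that $G,\mathcal M,\mathcal A\ge B_*\ge1$. The two energies are
\[
y(t)=\|\bar p(t)\|^2,\qquad J(t)=\int_UH(x,|\nabla p(x,t)|)\,dx.
\]
By Lemma \ref{Klem}(i), $J\le2S$ and $S\le B_*+J$.

\begin{lemma}[cf.\ \cite{CH1}]
For $t>0$,
\begin{align}
y'+c\,(S+y^{q/2})&\le CG,\label{dy}\\
J'+\|\bar p_t\|^2&\le S+G+G_1.\label{dJ}
\end{align}
\end{lemma}

\begin{proof}
Test \eqref{ibvp} with $2\bar p$ and use $2\nabla p\cdot\nabla\bar p=|\nabla p|^2+|\nabla\bar p|^2-|\nabla\Psi|^2$. This gives
\[
y'+S+D[\bar p]\le G+2\|\Psi_t\|\,y^{1/2}.
\]
By (H) and \eqref{WK}, $y^{q/2}\le c_1^q(S+D[\bar p])$. So Young's inequality bounds the last term by $\frac12(S+D[\bar p])+C\|\Psi_t\|^{q'}$, and \eqref{dy} follows. Testing with $2\bar p_t$ instead gives
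\[
J'+2\|\bar p_t\|^2=2\int_UK\nabla p\cdot\nabla\Psi_t\,dx-2\int_U\Psi_t\bar p_t\,\phi\,dx
\le S+G_1+\|\Psi_t\|^2+\|\bar p_t\|^2.
\]
Since $\|\Psi_t\|^2\le1+\|\Psi_t\|^{q'}\le G$, we obtain \eqref{dJ}.
\end{proof}

For $t>0$, let $t_*=\max\{t-1,0\}$, and define $R(t)\ge1$ by
\[
R(t)^2=B_*+y(t_*)+\int_{t_*}^tG\,d\tau.
\]
Integrating \eqref{dy} shows that
\begin{equation}\label{yS}
\sup_{[t_*,t]}y+\int_{t_*}^tS\,d\tau\le CR(t)^2.
\end{equation}

\begin{lemma}[cf.\ \cite{CH1}, Theorem 2.2]\label{Rlem}
\
\begin{enumerate}
\item[\rm(i)] $R(t)^2\le C\big(\|\bar p(0)\|^2+\mathcal M(t)^{2/q}\big)$ for all $t>0$.
\item[\rm(ii)] If $\mathcal A<\infty$, then $R(t)^2\le C\mathcal A^{2/q}$ for all large $t$.
\item[\rm(iii)] If $\mathcal B<\infty$, then $R(t)^2\le C\big(\mathcal B^{1/(1-a)}+G(t)^{2/q}\big)$ for all large $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
With the constants of \eqref{dy}, put $\lambda=((C+2)/c)^{2/q}$. Suppose that $Z\ge G$ and $(\lambda Z^{2/q})'\ge-Z$ on an interval starting at $t_0$. Wherever $y-\lambda Z^{2/q}$ is positive, its derivative is at most $CZ-(C+2)Z+Z\le-1$. Hence, on that interval,
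\[
y(\tau)\le\lambda Z(\tau)^{2/q}+\big(y(t_0)-(\tau-t_0)\big)^+.
\]
Taking the constant $Z=\mathcal M(t)$ on $[0,t]$ gives (i). Taking $Z=2\mathcal A$ on $[t_0,\infty)$, with $t_0$ large, gives (ii).

For (iii), choose $t_0$ so that $G'\ge-(\mathcal B+1)$ on $[t_0,\infty)$, and take $Z=G+(2\lambda(\mathcal B+1))^{q/(2-2a)}$. This is admissible because
\[
(\lambda Z^{2/q})'\ge-2\lambda(\mathcal B+1)Z^{a/q}\ge-Z^{(2-2a)/q}Z^{a/q}=-Z.
\]
Thus $y(t-1)\le C(\mathcal B^{1/(1-a)}+G(t-1)^{2/q})$ for large $t$. It remains to note that $G\le G(t)+\mathcal B+1$ on $[t-1,t]$, and that $1\le 2/q\le1/(1-a)$.
\end{proof}

\section{Maximum estimates for the pressure}\label{psec}

Let $I=(T_0,T_0+T)$ with $T_0\ge0$ and $T>0$, and let $Q=U\times I$. Consider the linear problem
\begin{equation}\label{lin}
\phi\,(u+\Phi)_t=\nabla\cdot\big(\mathbf A\nabla(u+\Phi)\big)\quad\text{in }Q,\qquad u=0\quad\text{on }\Gamma\times I,
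\end{equation}
where $\mathbf A(x,t)$ is a symmetric matrix with eigenvalues in $[(1-a)K,K]$. It is solved by $(u,\Phi)=(\bar p,\Psi)$, with $\mathbf A$ equal to $K$ times the identity. It is also solved by $(u,\Phi)=(\bar p_t,\Psi_t)$, with $\mathbf A$ the matrix of Lemma \ref{Klem}(ii) at $\omega=\nabla p$.

\begin{proposition}\label{linear}
Let $(\rho,\Lambda)$ be either pair in \eqref{pairs}, and let $\gamma>1$ satisfy $\delta:=1/\gamma'-2/\rho>0$. For a solution of \eqref{lin}, put
\[
L=\|u\|_{L^2_\phi(Q)},\qquad f=\frac{|\nabla\Phi|^2}{a_0\phi}+T\Phi_t^2,\qquad F=\|f\|_{L^\gamma_\phi(Q)}.
\]
Then
\begin{equation}\label{linest}
\|u\|_{L^\infty(U\times(T_0+T/2,\,T_0+T))}\le
C\Big[(\Lambda/T)^{\frac{\rho}{2(\rho-2)}}L+(\Lambda F)^{\frac1{2(1+\delta)}}L^{\frac\delta{1+\delta}}\Big].
\end{equation}
\end{proposition}

\begin{proof}
We may assume that $T_0=0$, that $L>0$, and that $L,F,\Lambda$ are finite. Set
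\[
\zeta=(t/T)^{\gamma/2},\qquad z=\zeta u,\qquad b=\Lambda^{1/2}\big(F+L^{2/\gamma}/T\big)^{1/2}.
\]
We will find $\varepsilon>0$, depending on the same quantities as $C$, such that
\begin{equation}\label{claim}
bL^\delta\le\varepsilon\quad\text{implies}\quad z\le2\ \text{ a.e.\ in }Q.
\end{equation}
This suffices by linearity. Indeed, replace $(u,\Phi)$ by $\pm(u,\Phi)/h$, keeping $\mathbf A$, $K$ and $\Lambda$ fixed. Since $\delta+1/\gamma=(\rho-2)/\rho$, the number $b^2L^{2\delta}$ becomes
\[
\Lambda FL^{2\delta}h^{-2(1+\delta)}+(\Lambda/T)(L/h)^{2(\rho-2)/\rho}.
\]
This is at most $\varepsilon^2$ when $h$ is the right-hand side of \eqref{linest} with $C$ large. Then \eqref{claim} gives $|u|\le2^{1+\gamma/2}h$ for $t>T/2$.

\medskip
\textbf{Step 1.} For $k\in[1,2]$, let $w=(z-k)^+$ and $E_k=\{(x,t)\in Q:z>k\}$. The function $z$ vanishes at $t=0$ and satisfies
\[
\phi z_t=\nabla\cdot\big(\mathbf A(\nabla z+\zeta\nabla\Phi)\big)+\phi\Big(\frac{\gamma z}{2t}-\zeta\Phi_t\Big).
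\]
Test this with $2w$. On $E_k$ we have $w\le z$ and, by Cauchy's inequality,
\[
2|\mathbf A\nabla\Phi\cdot\nabla w|\le\mathbf A\nabla w\cdot\nabla w+|\nabla\Phi|^2/a_0,\qquad
2|\Phi_t|w\le T\Phi_t^2+z^2/t.
\]
Therefore
\begin{equation}\label{energy}
\frac d{dt}\|w\|^2+(1-a)D[w]\le\int_{\{z(\cdot,t)>k\}}\Big(f+(\gamma+1)\frac{z^2}t\Big)\phi\,dx.
\end{equation}
The right-hand side is integrable in time because $z^2/t\le u^2/T$. So $w\in L^\rho_\phi(Q)$ by Lemma \ref{Sob}.

On $E_k$ we have $1<z^2=(t/T)^\gamma u^2$, whence $1/t\le|u|^{2/\gamma}/T$. Consequently,
\[
f+(\gamma+1)\frac{z^2}t\le Vz^2\quad\text{on }E_k,\qquad\text{where }V=f+(\gamma+1)\frac{|u|^{2/\gamma}}T,
\]
and $\Lambda\|V\|_{L^\gamma_\phi(Q)}\le(\gamma+1)b^2$. Integrate \eqref{energy} from time $0$, and apply Lemma \ref{Sob} and H\"older's inequality. With $m=2\gamma'$, the result is
\begin{equation}\label{rev}
\|w\|_{L^\rho_\phi(Q)}\le C\Big(\Lambda\int_{E_k}Vz^2d\mu\Big)^{1/2}\le C_1b\,\|z\|_{L^m_\phi(E_k)}.
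\end{equation}

\textbf{Step 2.} We have $1/m-1/\rho=\delta/2$, and $0<z\le w+2$ on $E_k$. So H\"older's inequality and \eqref{rev} give
\[
\|w\|_{L^m_\phi(Q)}\le C_1b\,\mu(E_k)^{\delta/2}\Big(\|w\|_{L^m_\phi(Q)}+2\mu(E_k)^{1/m}\Big).
\]
Assume $bL^\delta\le\varepsilon\le1/(2C_1)$. Since $\mu(E_k)\le L^2$, the norm on the right can be absorbed on the left. Hence
\begin{equation}\label{Y}
Y(k):=\int_Q(z-k)^+d\mu\le\mu(E_k)^{1-1/m}\|w\|_{L^m_\phi(Q)}\le4C_1b\,\mu(E_k)^{1+\delta/2}.
\end{equation}

\textbf{Step 3.} The function $Y$ is Lipschitz on $[1,2]$, with $Y'(k)=-\mu(E_k)$ a.e.\ and $Y(1)\le L^2$. Suppose that $Y(2)>0$, and let $\theta=\delta/(2+\delta)$. Then \eqref{Y} says that
\[
-(Y^\theta)'\ge\theta\,(4C_1b)^{\theta-1}\quad\text{a.e.\ on }[1,2].
\]
Integrating, and using $2\theta=\delta(1-\theta)$, we find
\[
\theta\le(4C_1b)^{1-\theta}L^{2\theta}=(4C_1bL^\delta)^{1-\theta}\le(4C_1\varepsilon)^{1-\theta}.
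\]
This is false for small $\varepsilon$. So $Y(2)=0$, which is \eqref{claim} because $\phi>0$.
\end{proof}

We now apply the proposition to $\bar p$. Fix $r_1\in(1,r_0/2)$. The quantities appearing in \cite[Theorem 4.2]{CH2} are
\begin{multline*}
N_1(t_0,t)=\max\Big\{1,\int_Ua_N^{r_1'}\phi^{1-r_1'}dx\Big\}\\
+\int_{t_0}^t\!\int_U\Big[\big(W_1|\nabla\Psi|^q+a_0^{-1}|\nabla\Psi|^2\big)^{r_1'}\phi^{1-r_1'}+|\Psi_t|^{2r_1'}\phi\Big]dxd\tau
\end{multline*}
and
\[
\kappa_2=\frac{r_0(r_1-1)}{2r_0+q(r_0-2)r_1},\qquad
\kappa_3=\frac{r_0}{q(r_0-2)}-\frac{r_0-2r_1}{2(r_0+(r_0-2)r_1)},\qquad
\nu_2=\frac{2(r_0-2+a)}{q(r_0-2)}.
\]

\begin{theorem}\label{mainp}
Assume {\rm(H)}.
\begin{enumerate}
\item[\rm(i)] For $0<t<1$,
\[
\|\bar p\|_{L^\infty(U\times(t/2,t))}\le Ct^{-\kappa_3}N_1(0,t)^{\kappa_2}\big(\|\bar p(0)\|+\mathcal M(t)^{1/q}\big)^{\nu_2},
\]
and for $t\ge1$,
\[
\|\bar p\|_{L^\infty(U\times(t-\frac12,t))}\le CN_1(t-1,t)^{\kappa_2}\big(\|\bar p(0)\|+\mathcal M(t)^{1/q}\big)^{\nu_2}.
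\]
\item[\rm(ii)] If $\mathcal A<\infty$, then
\[
\limsup_{t\to\infty}\|\bar p\|_{L^\infty(U\times(t-\frac12,t))}\le C\Big(\limsup_{t\to\infty}N_1(t-1,t)\Big)^{\kappa_2}\mathcal A^{\nu_2/q}.
\]
\item[\rm(iii)] If $\mathcal B<\infty$, then for all large $t$,
\[
\|\bar p\|_{L^\infty(U\times(t-\frac12,t))}\le CN_1(t-1,t)^{\kappa_2}\Big(\mathcal B^{\frac1{2(1-a)}}+G(t)^{1/q}\Big)^{\nu_2}.
\]
\end{enumerate}
Moreover, $\kappa_2,\kappa_3,\nu_2$ may be replaced by the smaller numbers
\[
\tilde\kappa_2=\frac{r_0(r_1-1)}{2r_0+2(r_0-2)r_1},\qquad\tilde\kappa_3=\frac1{r_0-2},\qquad\tilde\nu_2=1+\frac a{r_0-2}.
\]
\end{theorem}

\begin{proof}
Use Proposition \ref{linear} for $(\bar p,\Psi)$ on $I=(t_*,t)$, with the first pair in \eqref{pairs} and $\gamma=r_1'$. Then $T=\min\{t,1\}$ and $\delta=1/r_1-2/r_0>0$. Write $R=R(t)$ and $N_1=N_1(t_*,t)$. By \eqref{yS} and the definition of $N_1$,
\[
\Lambda\le CR^{2a/r_0},\qquad L\le CT^{1/2}R,\qquad F\le2N_1^{1/r_1'}.
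\]
Since $1/(2r_1'(1+\delta))=\tilde\kappa_2$ and $R,N_1,1/T\ge1$, estimate \eqref{linest} becomes
\[
\|\bar p\|_{L^\infty(U\times(t-T/2,t))}\le C\Big(T^{-\tilde\kappa_3}R^{\tilde\nu_2}+N_1^{\tilde\kappa_2}R^{\frac{a/r_0+\delta}{1+\delta}}\Big)
\le CT^{-\tilde\kappa_3}N_1^{\tilde\kappa_2}R^{\tilde\nu_2}.
\]
The last three exponents may be increased, and $q<2$ gives
\[
\kappa_2>\tilde\kappa_2,\qquad\kappa_3>\frac{r_0}{2(r_0-2)}-\frac12=\tilde\kappa_3,\qquad\nu_2=\frac2q\,\tilde\nu_2>\tilde\nu_2.
\]
The three parts of Lemma \ref{Rlem} now yield (i), (ii) and (iii), with either set of exponents.
\end{proof}

\section{Maximum estimates for the time derivative}\label{ptsec}

Fix $r_2>2(r-1)/(r-2)$. As in \cite{CH2}, set
\[
\delta_1=1-\frac{r'}2,\qquad\delta_2=\frac1{r_2'}-\frac{r'}2>0,\qquad
\kappa_4=\frac12+\frac{ar}{2q(r-2)},\qquad A_0=J(0)+\|\bar p(0)\|^2.
\]
Define
\begin{equation}\label{N2}
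N_2(t_0,t)=1+\|(a_0\phi)^{-1/2}\nabla\Psi_t\|_{L^{2r_2}_\phi(U\times(t_0,t))}+\|\Psi_{tt}\|_{L^{2r_2}_\phi(U\times(t_0,t))}.
\end{equation}

\begin{theorem}\label{mainpt}
Assume {\rm(H)}.
\begin{enumerate}
\item[\rm(i)] For $0<t<3/2$,
\[
\|\bar p_t\|_{L^\infty(U\times(t/2,t))}\le Ct^{-\frac1{2\delta_1}}N_2(0,t)^{\frac1{1+\delta_2}}\Big(A_0+\mathcal M(t)^{2/q}+\int_0^tG_1d\tau\Big)^{\kappa_4},
\]
and for $t\ge1$,
\[
\|\bar p_t\|_{L^\infty(U\times(t-\frac14,t))}\le CN_2(t-\tfrac12,t)^{\frac1{1+\delta_2}}\Big(\|\bar p(0)\|^2+\mathcal M(t)^{2/q}+\int_{t-1}^tG_1d\tau\Big)^{\kappa_4}.
\]
\item[\rm(ii)] If $\mathcal A<\infty$, then
\begin{multline*}
\limsup_{t\to\infty}\|\bar p_t\|_{L^\infty(U\times(t-\frac14,t))}\\
\le C\Big(\limsup_{t\to\infty}N_2(t-\tfrac12,t)\Big)^{\frac1{1+\delta_2}}\Big(\mathcal A^{2/q}+\limsup_{t\to\infty}\int_{t-1}^tG_1d\tau\Big)^{\kappa_4}.
\end{multline*}
\item[\rm(iii)] If $\mathcal B<\infty$, then for all large $t$,
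\[
\|\bar p_t\|_{L^\infty(U\times(t-\frac14,t))}\le CN_2(t-\tfrac12,t)^{\frac1{1+\delta_2}}\Big(\mathcal B^{\frac1{1-a}}+G(t)^{2/q}+\int_{t-1}^tG_1d\tau\Big)^{\kappa_4}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Use Proposition \ref{linear} for $(\bar p_t,\Psi_t)$ on $I=(t-T,t)$, where $T\le\min\{t,3/2\}$, with the second pair in \eqref{pairs} and $\gamma=r_2$. Then $\delta=\delta_2$, $(\rho-2)/\rho=\delta_1$ and $F\le CN_2(t-T,t)^2$. Let
\[
X=1+\sup_IS+\int_I\|\bar p_t\|^2d\tau.
\]
We have $L\le X^{1/2}$, and $\Lambda^{1/(2\delta_1)}\le X^{\kappa_4-1/2}$ because $r'/\delta_1=2r/(r-2)$. As $1+\delta_2>\delta_1$ and $X,N_2\ge1$, estimate \eqref{linest} gives
\begin{equation}\label{ptX}
\|\bar p_t\|_{L^\infty(U\times(t-T/2,t))}\le CT^{-\frac1{2\delta_1}}N_2(t-T,t)^{\frac1{1+\delta_2}}X^{\kappa_4}.
\end{equation}
Integrating \eqref{dJ} from any $t_1\in[0,t-T]$, and using $S\le B_*+J$, we get
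\begin{equation}\label{X}
X\le2B_*+2J(t_1)+2\int_{t_1}^t(S+G+G_1)\,d\tau.
\end{equation}

For $t<3/2$, take $T=t$ and $t_1=0$. By \eqref{dy}, $\int_0^tS\,d\tau\le C(y(0)+\mathcal M(t))$, and the first estimate in (i) follows.

For $t\ge1$, take $T=1/2$. Since $J\le2S$, there is $t_1\in(t-1,t-\frac12)$ with $J(t_1)\le4\int_{t-1}^tS\,d\tau$. Then \eqref{X} and \eqref{yS} give
\[
X\le C\Big(R(t)^2+\int_{t-1}^tG_1d\tau\Big).
\]
The remaining estimates follow from \eqref{ptX} and the three parts of Lemma \ref{Rlem}.
\end{proof}

Theorem \ref{mainpt} differs from \cite[Theorem 5.2]{CH2} in two ways. It is slightly stronger in having $t\ge1$ and $\int_{t-1}^tG_1$ where that theorem has $t\ge3/2$ and $\int_{t-5/4}^tG_1$. On the other hand, \cite{CH2} defines $N_2$ with $a_0^{-1/2}$ in place of the factor $(a_0\phi)^{-1/2}$ in \eqref{N2}. The two definitions are equivalent when $\phi$ lies between positive constants. The discrepancy arises in Step 1 of the proof of \cite[Proposition 5.1]{CH2}, where the integral of $a_0^{-1}|\nabla\Psi_t|^2$ acquires a weight $\phi$ from one inequality to the next. For general $\phi$ the correction cannot be avoided.

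\begin{example}\label{counter}
Let $U\subset\mathbb R^3$ be an open ball of diameter $1$ with $0\in\Gamma$. Take $g=1+s$, $r=3$, $r_2>4$ and $\phi=|x|^{3r_2}$. Then $0<\phi<1$ in $U$, $q=3/2$ and $W_1=1/2$, so (H) follows from the usual Sobolev inequality. Fix a nonzero $\eta\in C_c^\infty(U)$, and for $0<\varepsilon<1$ let
\[
p=0,\qquad\psi=0,\qquad\Psi(x,t)=\varepsilon^{-1/2}\eta(x/\varepsilon)\sin t.
\]
The extension $\Psi$ is supported in $\varepsilon U\subset U$. This set has volume $O(\varepsilon^3)$, and $\phi\le\varepsilon^{3r_2}$ on it. The functions $\nabla\Psi$, $\nabla\Psi_t$, $\Psi_t$ and $\Psi_{tt}$ are all $O(\varepsilon^{-3/2})$. Hence $G$, $|G'|$, $G_1$ and
\[
\int_U\big(|a_0^{-1/2}\nabla\Psi_t|^{2r_2}+|\Psi_{tt}|^{2r_2}\big)\phi\,dx
\]
are bounded uniformly in $t$ and $\varepsilon$, and $A_0=0$. With $N_2$ as defined in \cite{CH2}, every right-hand side in \cite[Theorem 5.2]{CH2} therefore stays bounded as $\varepsilon\to0$. But $\bar p_t=-\Psi_t$, so the left-hand sides are of order $\varepsilon^{-1/2}$.
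\end{example}

\end{document}
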